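\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Exp{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\F{{\mathcal F}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\ud{{\mathrm d}}

\title{Recurrence and transience of the random walk\\ with barycentric self-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be a random walk on $\R^d$ whose mean drift is approximately $\rho |Y_n|^{-\beta-1}Y_n$, where $Y_n=X_n-G_n$ and $G_n$ is the centre of mass of the trajectory. Comets, Menshikov, Volkov and Wade classified $Y_n$ as recurrent or transient, and conjectured that $X_n$ is transient exactly when $Y_n$ is. Under their assumptions we give the recurrence classification of $X_n$, and find that both implications of the conjecture fail. When $\beta=1$ and the limiting increment covariance is $\sigma^2I$, the planar walk is recurrent for every $\rho$, while for $d\geq3$ the walk is recurrent if
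\[ \rho\leq-\frac{\sigma^2}{4}\Bigl(d+\sqrt{d^2+4d-8}\Bigr) \]
and transient otherwise. When $0<\beta<1$ and $\rho<0$ the walk is recurrent in all dimensions. For each parameter value that our criteria leave out, we show that both behaviours occur. For $\beta\geq1$ we also find the growth exponent of the walk and, for $d \geq 3$, its rate of escape, and we prove that it has no limiting direction if $d\geq2$.
\end{abstract}

\noindent{\em Keywords:} Self-interacting random walk; centre of mass; Lamperti's problem; recurrence classification; rate of escape; Lyapunov function.

\noindent{\em AMS Subject Classifications:} 60K35 (Primary) 60G42; 60F15; 60J05 (Secondary)

\section{Introduction}

Comets, Menshikov, Volkov and Wade \cite{cmvw} introduced, as a model for a polymer chain, a random walk $(X_n)_{n\in\N}$ on $\R^d$ that is attracted to or repelled by its own centre of mass. Write
\[ G_n:=\frac1n\sum_{i=1}^nX_i,\qquad Y_n:=X_n-G_n,\qquad \Delta_n:=X_{n+1}-X_n, \]
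let $|\cdot|$ be the Euclidean norm, and let $\hat y:=y/|y|$, with $\hat 0:=e_1$, the first basis vector. Informally, the mean of $\Delta_n$ given the past is $\rho|Y_n|^{-\beta}\hat Y_n$, where $\rho\in\R$ and $\beta\geq0$.

The analysis in \cite{cmvw} rests on the fact that $|Y_n|$ is a time-dependent version of the processes studied by Lamperti \cite{lamp}. This gives a recurrence classification for $Y_n$. The goal stated there, however, is a classification for $X_n$. Transience of $X_n$ was proved in two cases: when $\beta<1$ and $\rho>0$, and when $d=1$ and $Y_n$ is transient. Recurrence of $X_n$ was not proved in any case. It was conjectured \cite[Section 2.4]{cmvw} that
\begin{equation}\label{conj}
|X_n|\to\infty\ \text{a.s.}\quad\text{if and only if}\quad|Y_n|\to\infty\ \text{a.s.}
\end{equation}

In this paper we obtain the classification for $X_n$ with no additional hypotheses. In particular, we assume no Markov property. The most interesting case is $\beta=1$, with limiting increment covariance $\sigma^2I$. Set
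\[ \rho_0:=\frac{\sigma^2}{2}(2-d),\qquad \rho_{\rm c}:=-\frac{\sigma^2}{4}\Bigl(d+\sqrt{d^2+4d-8}\Bigr). \]
By \cite{cmvw}, $Y_n$ is transient if and only if $\rho>\rho_0$. We show that $X_n$ is always recurrent if $d=2$, and that for $d\geq3$ it is transient if and only if $\rho>\rho_{\rm c}$. So the `if' part of \eqref{conj} fails for $d=2$ and $\rho>0$, and the `only if' part fails for $d\geq3$ and $\rho_{\rm c}<\rho\leq\rho_0$.

We know of no progress on \eqref{conj} since \cite{cmvw}. The closest later work is that of Hryniv, Menshikov and Wade \cite{hmw}, who found the growth exponents of the maximum and of the centre of mass of a recurrent Lamperti process on the half-line with i.i.d.\ excursions. Their exponents are the numbers $\gamma$ and $\theta$ below. Our process has no regeneration structure, and its centre of mass is a sum of vectors, which may cancel. For walks with i.i.d.\ increments, such cancellation was controlled by Grill \cite{grill} and by Lo and Wade \cite{lw} through local limit estimates. These are not available here, and we construct a Lyapunov function instead.

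\section{The model and main results}

\subsection{Definitions and assumptions}

The process $(X_n)_{n\in\N}$ is adapted to a filtration $(\F_n)_{n\in\N}$, and $X_1$ is fixed. We write $\Pr_n$ and $\Exp_n$ for probability and expectation given $\F_n$. The following assumptions are those of \cite{cmvw}. The error terms refer to $|Y_n|\to\infty$, and are uniform in $n$ and in the sample point.
\begin{itemize}
\item[(A1)] There are $B<\infty$ and $\eps_0>0$ such that, a.s., $|\Delta_n|\leq B$ and $\Pr_n[\Delta_n\cdot e\geq\eps_0]\geq\eps_0$ for all unit vectors $e$ (ellipticity). Moreover,
\[ \Exp_n[\Delta_n]=\rho|Y_n|^{-\beta}\hat Y_n+O(|Y_n|^{-\beta}\log^{-2}|Y_n|). \]
\item[(A2)] For some $\sigma^2>0$, $\Exp_n[\Delta_n\Delta_n^\top]=\sigma^2I+o(1/\log|Y_n|)$.
\end{itemize}
Here $\log^bx$ means $(\log x)^b$. A process $\xi_n$ is {\em recurrent} if $\liminf_n|\xi_n|<\infty$ a.s., and {\em transient} if $|\xi_n|\to\infty$ a.s. For $\beta\geq1$ define
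\begin{equation}\label{exps}
\kappa:=2-d-\frac{2\rho}{\sigma^2}\1\{\beta=1\},\qquad \gamma:=\frac1{\max\{2,\kappa\}},\qquad \theta:=3\gamma-1 .
\end{equation}

We use the following facts from \cite[Theorems 2.1--2.4]{cmvw}. Under (A1) with $\beta<1$ and $\rho>0$, $X_n$ is transient. Under (A1) and (A2) with $\beta\geq1$: $Y_n$ is recurrent if $\kappa\geq0$ and transient if $\kappa<0$; $X_n$ is transient if $d=1$ and $\kappa<0$; and $|X_n|\leq n^{\gamma+o(1)}$ a.s.

\subsection{Results on the self-interacting walk}

Set
\[ \kappa_d:=\tfrac12\Bigl(4-d+\sqrt{d^2+4d-8}\Bigr). \]
For $d\geq3$ we have $2<\kappa_d<3$. When $\beta=1$, the inequality $\kappa\geq\kappa_d$ says that $\rho\leq\rho_{\rm c}$.

\begin{theo}\label{main}
Suppose that (A1) and (A2) hold with $\beta\geq1$.
\begin{itemize}
\item[(i)] If $d=1$, then $X_n$ is recurrent if $\kappa>0$ and transient if $\kappa<0$.
\item[(ii)] If $d=2$, then $X_n$ is recurrent.
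\item[(iii)] If $d\geq3$, then $X_n$ is recurrent if $\kappa\geq\kappa_d$ and transient if $\kappa<\kappa_d$.
\end{itemize}
\end{theo}

\begin{theo}\label{strong}
Suppose that (A1) holds with $d\in\N$ and $\beta\in(0,1)$. Then $X_n$ is recurrent if $\rho<0$ and transient if $\rho>0$.
\end{theo}

The transience assertions in Theorems \ref{main}(i) and \ref{strong} are the results of \cite{cmvw} quoted above, which also cover $\beta=0$, $\rho>0$. In all remaining cases the parameters do not decide the question.

\begin{theo}\label{except}
In each of the following cases there are both recurrent and transient walks $X_n$ with the given parameters:
\begin{itemize}
\item[(i)] (A1) with $d\in\N$, $\beta\in[0,1)$ and $\rho=0$;
\item[(ii)] (A1) with $d\in\N$, $\beta=0$ and $\rho<0$;
\item[(iii)] (A1) and (A2) with $d=1$, $\beta=1$ and $\rho=\sigma^2/2$, that is, $\kappa=0$.
\end{itemize}
\end{theo}

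Our last result is quantitative. For $d\geq3$ set
\begin{equation}\label{chi}
\chi:=\frac{(d-2+1/\gamma)\theta-1}{d-2}.
\end{equation}
If $\kappa\leq2$ then $\chi=1/2$. If $\kappa>2$ then $(d-2)\kappa\chi=3(d-2)-(d-4)\kappa-\kappa^2$. So $\chi>0$ if and only if $\kappa<\kappa_d$.

\begin{theo}\label{rates}
Suppose that (A1) and (A2) hold with $\beta\geq1$. The following hold a.s.
\begin{itemize}
\item[(i)] $\lim_{n\to\infty}(\log\max_{m\leq n}|X_m|)/\log n=\gamma$.
\item[(ii)] If $d\geq3$ and $\kappa<\kappa_d$, then $\liminf_{n\to\infty}(\log|X_n|)/\log n=\chi$.
\item[(iii)] If $d\geq2$, then every unit vector is a limit point of $\hat X_n$.
\end{itemize}
\end{theo}

Part (i) shows that the exponents in \cite[Theorem 2.4(ii),(iii)]{cmvw} are sharp, and part (iii) shows that there is no limiting direction. Both were suspected in \cite{cmvw}.

\subsection{Open problems and paper outline}

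Theorem \ref{rates} identifies exponents only. We leave open the logarithmic corrections, and the extension to unbounded increments.

Section \ref{sec:heur} explains the threshold informally. Section \ref{sec:prop} contains estimates for $Y_n$ and $G_n$. Section \ref{sec:lyap} constructs the Lyapunov function needed for transience, and Section \ref{sec:hit} gives the hitting estimates needed for recurrence. The theorems are proved in Section \ref{sec:proofs}.

\section{Connections and heuristics}\label{sec:heur}

Nothing in this section is used in the proofs. Let $\beta=1$, $d\geq3$ and $2<\kappa<3$. Then $|Y_n|$ resembles a positive-recurrent Lamperti process. During $[N,2N]$ it makes about $N$ excursions, each of which reaches height $R$ with probability about $R^{-\kappa}$. The largest has height $N^\gamma$ and duration $N^{2\gamma}$, so it displaces the centre of mass by about $R=N^{3\gamma-1}=N^\theta$. The same mechanism underlies the results of \cite{hmw}, and the stable limits obtained by Fournier and Tardif \cite{ft} for kinetic diffusions.

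For $X_n$ to be near the origin, $Y_n$ must be near $-G_n$. An excursion that reaches height $R$ hits a given unit ball at that distance with probability about $R^{2-d}$. So we expect about $NR^{2-d-\kappa}=N^{-(d-2)\chi}$ returns during $[N,2N]$.

There are two main obstacles to a proof. For transience, we must exclude exceptional times at which $G_n$ and $Y_n$ are both much smaller than $n^\theta$. For recurrence at $\chi=0$, we sum over dyadic scales, and so can afford to lose at most one factor of $\log N$.

\section{Properties of the self-interacting random walk}\label{sec:prop}

Until the end of Section \ref{sec:dir} we assume (A1) and (A2) with $\beta\geq1$. A walk with $\beta>1$ also satisfies (A1) with $\beta=1$ and $\rho=0$. So, after rescaling space, we may take
\[ \beta=1,\qquad\sigma^2=1,\qquad\kappa=2-d-2\rho. \]
The letters $c$ and $C$ denote positive non-random constants whose values may change. Estimates stated given $\F_n$ also hold at finite stopping times, as one sees by splitting according to the value of the stopping time.

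From the definition of $G_n$ (see \cite[Lemma 4.1]{cmvw}),
\begin{equation}\label{id}
Y_{n+1}=\frac n{n+1}(Y_n+\Delta_n),\qquad G_n=X_1+\sum_{j=2}^n\frac{Y_j}{j-1}.
\end{equation}
For $t\in[1,2]$ write $D_n^t\phi:=\Exp_n[\phi(t|Y_n+\Delta_n|)-\phi(t|Y_n|)]$. If $\phi$ is non-decreasing, the drift of $\phi(|Y_n|)$ is at most $D_n^1\phi$. For lower bounds we fix $n$ and use
\begin{equation}\label{W}
W_m:=\frac mnY_m,\qquad\text{which satisfies}\qquad W_{m+1}=W_m+\frac mn\Delta_m .
\end{equation}
For $n\leq m\leq2n$, the drift of $\phi(|W_m|)$ is exactly $D_m^{m/n}\phi$. Let
\[ \cA:=\tfrac12\nabla_y^2+\rho|y|^{-2}y\cdot\nabla_y , \]
where $\nabla^2$ is the Laplacian. On radial functions, $\cA\phi=\frac12(\phi''+(1-\kappa)\phi'/r)$.

We use the test functions $r^q\log^br$, $q>0$, which are standard for Lamperti's problem (compare \cite{hmw}). When $b\neq0$ we take them to be constant on an initial interval, so that they are positive and non-decreasing.

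\begin{lm}\label{test}
Let $\phi(r)=r^q\log^br$. Uniformly in $t\in[1,2]$, as $r=t|Y_n|\to\infty$,
\begin{equation}\label{taylor}
D_n^t\phi=\frac{t^2}2r^{q-2}\log^br\left(q(q-\kappa)+\frac{b(2q-\kappa)+o(1)}{\log r}\right).
\end{equation}
Suppose that $q>\kappa$, or that $q=\kappa$ and $b>0$. Then there is a positive, increasing, locally Lipschitz function $\phi^*$, equal to $\phi$ for large $r$, such that $D_n^t\phi^*$ is bounded below by a positive constant when $Y_n$ is in any given bounded set.
\end{lm}
\begin{proof}
Taylor's formula, (A1) and (A2) give $D_n^t\phi=t^2\cA\phi(r)+o(r^{q-2}\log^{b-1}r)$, which is \eqref{taylor}. For the second claim, choose $r_*$ so large that \eqref{taylor} gives a locally uniform positive lower bound for $r\geq r_*$. Choose $\lambda$ with $\eps_0e^{\lambda\eps_0}\geq2$, and let $f(r):=\phi(r_*)+a(e^{\lambda r}-e^{\lambda r_*})$. By ellipticity, $D_n^tf\geq a$. Take $a>0$ so small that $f>0$, and $f'<\phi'$ on $[r_*-2B,r_*+2B]$. Let $\phi^*=f$ on $[0,r_*]$ and $\phi^*=\phi$ elsewhere. Then $\phi^*=\max\{f,\phi\}$ within distance $2B$ of $r_*$. Hence $D_n^t\phi^*\geq D_n^tf$ if $r\leq r_*$, and $D_n^t\phi^*\geq D_n^t\phi$ otherwise.
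\end{proof}

For $\eps\in(0,1/2)$ define functions $\Phi_\pm$ and a scale $a_N$ by
\[
\begin{array}{c|ccc}
&\kappa<2&\kappa=2&\kappa>2\\ \hline
\Phi_\pm(r)&r^2&r^2\log r&r^\kappa\log^{\pm\eps}r\\
a_N&N^{1/2}&(N/\log N)^{1/2}&N^{1/\kappa}
\end{array}
\]
By Lemma \ref{test}, $D_n^1\Phi_-\leq C$ and $D_n^t\Phi_+^*\geq c$ everywhere.

\begin{lm}\label{size}
\begin{itemize}
\item[(i)] $\Exp|Y_n|^2+\Exp\max_{m\leq n}|G_m|^2\leq Cn$.
\item[(ii)] If $q=2$ or $2<q<\kappa$, then $\sum_{m\leq n}\Exp|Y_m|^{q-2}\leq Cn$.
\item[(iii)] For $M\geq2$, $\Pr_n[\max_{n\leq m\leq2n}|Y_m|<M]\leq C\Phi_+(M)/n$. In particular, this probability is $O(n^{-\eps})$ if $M=n^{\gamma-\eps}$, and $o(1)$ if $M=a_n\log^{-\eps}n$.
\end{itemize}
\end{lm}
\begin{proof}
The drift of $|Y_n|^2$ is bounded above, so (i) follows from \eqref{id} and Minkowski's inequality. Part (ii) is trivial for $q=2$. Otherwise it holds because $|Y_n|^q$ has drift at most $C-c|Y_n|^{q-2}$. For (iii), stop the submartingale $\Phi_+^*(|W_m|)-c(m-n)$ when $|Y_m|\geq M$ or $m=2n$. If $|Y_n|<M$, then $|W_m|\leq2(M+B)$ up to that time, so the expected duration is at most $C\Phi_+(M)$. Now use Markov's inequality.
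\end{proof}

The next two lemmas lose only an arbitrarily small power of $\log N$.

\begin{lm}\label{Gup}
Let $R_N:=N^{-1}a_N^3\log^\eps N$ if $2\leq\kappa<3$, and $R_N:=N^\eps$ if $\kappa\geq3$. Then $\Pr[\max_{n\leq LN}|G_n|>R_N]\to0$ for any fixed $\eps>0$ and $L\geq1$.
\end{lm}
\begin{proof}
Since $\eps$ is arbitrary we may take $L=1$. If $\kappa\geq3$, Lemma \ref{size}(ii) with $q=3-\eps/2$ and the bound $|Y_j|\leq Bj$ give $\sum_{j\leq n}\Exp|Y_j|\leq Cn^{1+\eps/2}$. The claim then follows from \eqref{id}.

Let $2\leq\kappa<3$. Put $b_N:=a_N^3/N$, $M:=a_N\log^\eps N$ and $\tau:=\min\{n:|Y_n|\geq M\}$. We have $\Exp\Phi_-(|Y_{n\wedge\tau}|)\leq Cn$ and $\Phi_-(M)/N\to\infty$. Hence $\Pr[\tau\leq N]\to0$. Since $r^3/\Phi_-(r)$ is eventually increasing, we also get $\Exp|Y_{n\wedge\tau}|^3\leq CnM^3/N$. By \eqref{id} and \eqref{taylor}, the drift of $|Y_j|^3$ is at least $c|Y_j|-C-C|Y_j|^3/j$. Summing, and using $M^3\geq N$, we obtain
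\[ \Exp\sum_{j<n\wedge\tau}|Y_j|\leq CnM^3/N=Cn\,b_N\log^{3\eps}N\qquad(n\in\N). \]
Sum over dyadic blocks and use Markov's inequality. For any $N'=N'(N)\in[2,N]$, with probability tending to $1$,
\[ \sum_{j=N'}^N\frac{|Y_j|}{j-1}\leq\bigl(1+\log(N/N')\bigr)b_N\log^{4\eps}N . \]
Take $N'=\lfloor N\log^{-2/\theta}N\rfloor$, so that $b_{N'}\log N=O(b_N)$. Applying the last bound to the two ranges $[2,N']$ and $[N',N]$ gives $\max_{n\leq N}|G_n|\leq b_N\log^{5\eps}N$ with probability tending to $1$.
\end{proof}

\begin{lm}\label{visits}
Let $\kappa>0$ and $q:=\min\{1,\kappa/2\}$. There is $r_0=r_0(\eps)$ such that, for each integer $L\geq2$,
\[ \liminf_{N\to\infty}\Pr\Bigl[\#\{n\in[N,2LN]:|Y_n|\leq r_0\}\geq a_N^\kappa\log^{-(\kappa+2)\eps}N\Bigr]\geq1-CL^{-q/2}. \]
In particular, $|Y_n|\leq r_0$ infinitely often, a.s.
\end{lm}
\begin{proof}
Let $\phi(r):=r^\kappa\log^{-\eps}r$. By \eqref{taylor} we can choose $r_0$ so that, on $\{|Y_n|>r_0\}$, the drift of $\phi(|Y_n|)$ is negative and that of $|Y_n|^q$ is at most $-c|Y_n|^{q-2}$. Call $n$ a {\em visit} if $|Y_n|\leq r_0$, and let $\nu$ be the first visit in $[N,\infty)$.

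Put $H:=(LN)^{1/2}$. The probability that $|Y_n|\geq H$ for some $n\in[N,\nu)$ is at most $H^{-q}\Exp|Y_N|^q$. The expected time from $N$ until $|Y_n|$ leaves $(r_0,H)$ is at most $CH^{2-q}\Exp|Y_N|^q$. By Lemma \ref{size}(i), it follows that $\Pr[\nu>LN]\leq CL^{-q/2}$.

Put $M:=a_N\log^{-\eps}N$. By Lemma \ref{size}(iii), $|Y_n|$ reaches $M$ during $[\nu,2\nu]$ with conditional probability $1-o(1)$. The drift of $\phi(|Y_n|)$ is at most $C\1\{|Y_n|\leq r_0\}$. By optional stopping, the probability that, after time $\nu$, the level $M$ is reached with at most $v$ visits is at most $C(v+1)/\phi(M)$. For $v=a_N^\kappa\log^{-(\kappa+2)\eps}N$ this is $O(\log^{-\eps}N)$.
\end{proof}

We shall use L\'evy's form of the Borel--Cantelli lemma \cite[Theorem 5.3.2]{durrett}: if $t_1<t_2<\cdots$ are stopping times and $E_i\in\F_{t_{i+1}}$, then infinitely many $E_i$ occur a.s.\ on $\{\sum_i\Pr[E_i\mid\F_{t_i}]=\infty\}$. To check divergence we use the fact that, for any events $T_k$,
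\begin{equation}\label{div}
\Pr\Bigl[\sum_kk^{-1}\1_{T_k}=\infty\Bigr]\geq\liminf_{k\to\infty}\Pr[T_k].
\end{equation}
Indeed, if $E$ is the event that the sum is at most $x$, then $\sum_kk^{-1}(\Pr[E]-\Pr[T_k^{\rm c}])\leq x$. This forces $\Pr[E]\leq\limsup_k\Pr[T_k^{\rm c}]$, and we let $x\to\infty$.

\section{A Lyapunov function for the walk and its centre of mass}\label{sec:lyap}

In this section $d\geq2$ and $\kappa<3$. Our aim is the following bound.

\begin{proposition}\label{lower}
For any $\eps>0$, a.s., $|X_n|+|Y_n|\geq n^{\theta-\eps}$ for all but finitely many $n$.
\end{proposition}

Let $S_n:=nG_n$, so that
\begin{equation}\label{S}
S_{n+1}-S_n=Y_n+\Delta_n+S_n/n .
\end{equation}
The operator associated with $(Y_n,S_n)$ is
\[ \cL:=\cA+y\cdot\nabla_s\qquad\text{on}\quad\Omega:=\{(y,s)\in\R^d\times\R^d:y\neq0\}. \]
It is homogeneous of degree $-2$ under the dilations $(y,s)\mapsto(\lambda y,\lambda^3s)$. Write
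\[ \ell:=|y|+|s|^{1/3},\qquad\zeta:=|y|/|s|^{1/3}\in[0,\infty]. \]
Call $f$ {\em log-homogeneous} if $f(\lambda y,\lambda^3s)=f(y,s)+3\log\lambda$ for all $\lambda>0$. We construct a log-homogeneous subsolution for $\cL$ in two pieces. Near $y=0$ it is explicit. Elsewhere it comes from the logarithmic potential of the integral of an excursion.

\subsection{Construction of the function}

\begin{lm}\label{pot}
Let $0<\kappa<3$. There is a smooth log-homogeneous $U$ on $\Omega$ such that $\cL U=0$, and $c\zeta^\kappa\leq U-\log|s|\leq C\zeta^\kappa$ whenever $\zeta$ is sufficiently small.
\end{lm}
\begin{proof}
Let $\xi$ be the diffusion with generator $\cA$ started at $y\neq0$. Its norm is a Bessel process of dimension $2-\kappa<2$, and so reaches $0$ at a finite time $T$. Set
\[ J_y:=\int_0^T\xi_t\,\ud t,\qquad U(y,s):=\Exp\log|s+J_y| . \]
For $\lambda>0$ and $Q$ orthogonal, $J_{\lambda Qy}$ has the law of $\lambda^3QJ_y$. So $U$ is log-homogeneous, and $U(Qy,Qs)=U(y,s)$.

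For $m\geq|y|$, let $T_m$ be the time at which $|\xi|$ hits $m$. Since $\cA|y|^\kappa=0$, we have $\Pr[T_m<T]=(|y|/m)^\kappa$. Since $\cA|y|^3=\frac32(3-\kappa)|y|$, we have $\Exp\int_0^{T\wedge T_m}|\xi_t|\ud t\leq Cm^3(|y|/m)^\kappa$. Therefore
\begin{equation}\label{tail}
\Pr[|J_y|\geq x]\leq C|y|^\kappa x^{-\kappa/3}\quad(x>0),\qquad\text{and so}\qquad\Exp\log(1+|J_y|)\leq C|y|^\kappa .
\end{equation}

{\em Smoothness.} Locally in $y$, we can realize $J_y$ as $|y|^3Q_yJ_{e_1}$, with $Q_y$ orthogonal and smooth in $y$. For $f\in C_c^\infty(\R^d)$ the function $u_f(y,s):=\Exp f(s+J_y)$ is then smooth, because locally in $(y,s)$ only bounded values of $J_{e_1}$ contribute. By the Markov property, $u_f(\xi_t,s+\int_0^t\xi_v\ud v)$ is a local martingale before time $T$, so $\cL u_f=0$. Let $f$ tend to $\log|\cdot|$ pointwise off the origin, with $|f|\leq|\log|\cdot||$. By \eqref{tail} and dominated convergence, $u_f\to U$ in $L^1_{\rm loc}(\Omega)$. Thus $\cL U=0$ in the sense of distributions.

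Write $\cL=\frac12\sum_i\partial_{y_i}^2+V$. The vector fields $\partial_{y_i}$ and $[\partial_{y_i},V]$ span $\R^{2d}$ at every point. By H\"ormander's theorem \cite{hor}, every distributional solution of $\cL U=0$ therefore agrees a.e.\ with a smooth function. Here the agreement holds everywhere. Indeed, the average of $U(y,\cdot)$ over the ball of radius $\delta$ about $s$ is continuous in $(y,s)$, and it decreases to $U(y,s)$ as $\delta\downarrow0$, since $\log|\cdot|$ is subharmonic for $d\geq2$. In particular $U$ is finite, so the law of $J_y$ has no atoms.

{\em Spherical means.} Let $\psi(z):=U(z,e_1)$. By symmetry, it remains to show that $c|z|^\kappa\leq\psi(z)\leq C|z|^\kappa$ for small $z$. The upper bound holds for all $z$, by \eqref{tail}. Let $\bar\psi(t)$ be the mean of $\psi$ on $\{|z|=t\}$. For a unit vector $u$ and $x>0$ we have $|e_1+xu|=|xe_1+u|$. By subharmonicity, the mean over $u$ of $\log|e_1+xu|$ is thus at least $\max\{0,\log x\}$. Hence
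\[ \bar\psi(t)\geq(\log2)\,\Pr[|J_{te_1}|\geq2]. \]
As $J_{e_1}$ has no atoms, we can fix $m$ with $\sup_x\Pr[|x+m^3J_{e_1}|<2]\leq1/2$. The strong Markov property at $T_m$ now gives $\bar\psi(t)\geq ct^\kappa$ for $t\leq m$. Also, since $\bar\psi\geq0$ and $\psi(z)\leq C|z|^\kappa$, the mean of $|\psi|$ on $\{|z|=t\}$ is at most $Ct^\kappa$ for every $t>0$.

{\em Pointwise lower bound.} Differentiating the dilation and rotation symmetries of $U$ at $(z,e_1)$ gives
\[ \partial_{s_1}U=1-\tfrac13z\cdot\nabla\psi,\qquad\partial_{s_i}U=z_i\partial_1\psi-z_1\partial_i\psi\quad(i\geq2). \]
So $\cA\psi+b(z)\cdot\nabla\psi+z_1=0$, where $b$ is a homogeneous quadratic vector field. The functions $\psi_t(z):=t^{-\kappa}\psi(tz)$, $0<t\leq1$, are bounded in $L^1_{\rm loc}(\R^d\setminus\{0\})$, and solve the elliptic equations
\[ \cA\psi_t+t^3b\cdot\nabla\psi_t+t^{3-\kappa}z_1=0 . \]
Interior estimates \cite[Theorems 9.20 and 6.2]{gt} bound their local $C^{2,1/2}$ norms in terms of their local $L^1$ norms and the coefficients. So the family is precompact in $C^2_{\rm loc}$.

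Let $\psi_0$ be a limit point as $t\to0$. Then $\cA\psi_0=0$, and the mean of $|\psi_0|$ on $\{|z|=r\}$ is at most $Cr^\kappa$ for all $r>0$. The coefficient in $\psi_0$ of a spherical harmonic of degree $j\geq1$ has the form $c_+r^{q_+}+c_-r^{q_-}$, where $q_\pm$ are the roots of $q(q-\kappa)=j(j+d-2)$. Since $q_-<\kappa<q_+$, the bound forces $c_\pm=0$. Thus every limit point is radial. It follows that $\psi(z)=\bar\psi(|z|)+o(|z|^\kappa)$ as $z\to0$, which proves the lower bound.
\end{proof}

Fix $p\in(\max\{2,\kappa\},3)$.

\begin{lm}\label{outer}
For each sufficiently small $\zeta_2>0$ there exist $\zeta_1\in(0,\zeta_2)$ and a smooth log-homogeneous $F_2$ on $\Omega$ such that $\cL F_2>0$ and
\[ F_2<\log|s|+\zeta^p\ \text{ on }\{\zeta=\zeta_1\},\qquad F_2>\log|s|+\zeta^p\ \text{ on }\{\zeta=\zeta_2\}. \]
\end{lm}
\begin{proof}
We first obtain this with $\cL F_2\geq0$. If $\kappa>0$, take $U-\zeta_2^p$. The inequality at $\zeta_2$ holds for small $\zeta_2$ by Lemma \ref{pot}, as $p>\kappa$, and the inequality at $\zeta_1$ holds once $C\zeta_1^\kappa<\zeta_2^p$. If $\kappa\leq0$, use $3\log|y|=\log|s|+3\log\zeta$, for which $\cL(3\log|y|)=-3\kappa/(2|y|^2)\geq0$. Add a large constant, and then take $\zeta_1$ small.

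It now suffices to add a small multiple of a smooth dilation-invariant $w$ with $\cL w>0$. Put $x:=|s|/|y|^3$. Direct calculation gives, for some $C_1>0$ and all $m\in\N$,
\[ |y|^2\cL\bigl(|y|^{-4}y\cdot s\bigr)\geq1-C_1x,\qquad|y|^2\cL(x^{2m})\geq mx^{2m-1}\bigl(3(6m+\kappa)x-2\bigr). \]
Let $x_0:=1/(2C_1)$ and $w:=|y|^{-4}y\cdot s+(x/x_0)^{2m}$. For $m$ large, the contribution of the second term to $|y|^2\cL w$ is at least $-1/4$ if $x\leq x_0/2$, is non-negative if $x\geq x_0/2$, and is at least $C_1x$ if $x\geq x_0$. So $\cL w>0$.
\end{proof}

Let $\phi^*$ be the modification of $r^p$ from Lemma \ref{test}, and set
\[ F_1:=\log|s|+\frac{\phi^*(|y|)}{|s|^{p/3}},\qquad
F:=\begin{cases}F_1&\text{if }\zeta\leq\zeta_1,\\ \max\{F_1,F_2\}&\text{if }\zeta_1<\zeta<\zeta_2,\\ F_2&\text{if }\zeta\geq\zeta_2.\end{cases} \]
For $\ell$ large, we have $F_1=\log|s|+\zeta^p$ on $\{\zeta_1\leq\zeta\leq\zeta_2\}$, and
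\begin{equation}\label{comp}
|F-3\log\ell|\leq C .
\end{equation}

\subsection{A supermartingale}

Write $\ell_n$ for the value of $\ell$ at $(Y_n,S_n)$.

\begin{lm}\label{super}
If $\zeta_2$ is small enough, there is $\eta>0$ such that, whenever $n$ and $\ell_n$ are sufficiently large,
\[ \Exp_n\bigl[e^{-\eta F(Y_{n+1},S_{n+1})}\bigr]\leq(1+C/n)\,e^{-\eta F(Y_n,S_n)} . \]
\end{lm}
\begin{proof}
Let $F_i$ be the branch that defines $F$ at $(Y_n,S_n)$. By the strict inequalities in Lemma \ref{outer}, at this point $\zeta\leq\zeta_2-c$ if $i=1$, and $\zeta\geq\zeta_1+c$ if $i=2$. After dilation by $1/\ell_n$, the next step has size $O(1/\ell_n+1/n)$, by \eqref{id} and \eqref{S}. Hence $F\geq F_i$ at $(Y_{n+1},S_{n+1})$.

So it suffices to consider the increment $Z$ of $F_i$, which satisfies $|Z|\leq1$. We find an $\F_n$-measurable $\omega>0$ for which
\begin{equation}\label{Z}
\Exp_nZ\geq c\omega-C/n,\qquad\Exp_nZ^2\leq C(\omega+1/n).
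\end{equation}
The lemma then follows from $e^{-\eta Z}\leq1-\eta Z+\eta^2Z^2$, with $\eta$ small.

Suppose that $i=1$. Put $r:=1+|Y_n|$ and $\omega:=r^{p-2}|S_n|^{-p/3}$. We may assume that $r\leq2\zeta_2|S_n|^{1/3}$ and $\zeta_2\leq1$. By \eqref{id} and \eqref{S},
\[ Z=\frac{\phi^*(|Y_n+\Delta_n|)-\phi^*(|Y_n|)}{|S_n|^{p/3}}+O\Bigl(\frac1n+\frac r{|S_n|}\Bigr), \]
with an implicit constant independent of $\zeta_2$. By Lemma \ref{test}, the first term has conditional mean at least $c\omega$. Its square is at most $Cr^{2p-2}|S_n|^{-2p/3}\leq C\omega$. Finally, $r/|S_n|\leq(2\zeta_2)^{3-p}\omega$. So \eqref{Z} holds if $\zeta_2$ is small.

Suppose that $i=2$. Then $|Y_n|\geq c\ell_n$, and by homogeneity
\[ Z=F_2(Y_n+\Delta_n,S_n+Y_n)-F_2(Y_n,S_n)+O(n^{-1}+\ell_n^{-3}). \]
Thus $Z=O(\ell_n^{-1}+n^{-1})$, and Taylor's formula gives $\Exp_nZ=\cL F_2(Y_n,S_n)+o(\ell_n^{-2})+O(1/n)$. The set $\{\ell=1,\zeta\geq\zeta_1\}$ is a compact subset of $\Omega$, so $\cL F_2\geq c\ell^{-2}$ on $\{\zeta\geq\zeta_1\}$. This gives \eqref{Z} with $\omega=\ell_n^{-2}$.
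\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}.]
Let $N=2^k$ and let $\eps$ be small. By Lemma \ref{size}(iii), except with probability $O(N^{-\eps})$, there is a first time $\nu\in[N,2N]$ with $|Y_\nu|\geq N^{\gamma-\eps}$. By Lemma \ref{super}, for a suitable $C$, the process $n^{-C}e^{-\eta F(Y_n,S_n)}$ is a supermartingale from time $\nu$ until $\ell_n<N^{\gamma-2\eps}$. By \eqref{comp} and optional stopping, the latter event happens by time $4N$ with probability $O(N^{-3\eta\eps})$.

These bounds are summable in $k$. Since $\eps$ is arbitrary, $\ell_n\geq n^{\gamma-o(1)}$ a.s. So for each large $n$, either $|Y_n|\geq n^{\gamma-o(1)}$ or $|G_n|\geq n^{\theta-o(1)}$. The result follows, because $\theta\leq\gamma$ and $|G_n|\leq|X_n|+|Y_n|$.
\end{proof}

\section{Hitting estimates}\label{sec:hit}

In this section $d\in\N$ and $\kappa\in\R$ are arbitrary unless stated otherwise. The quantities $R$, $r$, $T$, $y$ and $x_j$ may be $\F_n$-measurable. The first lemma uses a barrier of the kind familiar from Krylov--Safonov theory \cite{ks}.

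\begin{lm}\label{tube}
For each $K\geq1$ there is $c>0$ such that the following holds for all large $R$. Let $T\leq KR^2$, and let $x_0=X_n,x_1,\ldots,x_T$ satisfy $|x_{j+1}-x_j|\leq K/R$. Let $\tau$ be the first $j\leq T$ with $|X_{n+j}-x_j|\geq R/K$, or $\infty$ if there is none. If $|Y_{n+j}|\geq R/K$ for all $j<\tau\wedge T$, a.s., then $\Pr_n[\tau=\infty]\geq c$.
\end{lm}
\begin{proof}
Let $Z_j:=K(X_{n+j}-x_j)/R$. Before $\tau$, its increments have size $O(R^{-1})$, mean $O(R^{-2})$, and second moment matrix $K^2R^{-2}(I+o(1))$. Let $u(z):=\max\{0,1-|z|^2\}$ and $f:=u^4$. Then $f$ is $C^3$, with gradient $-8u^3z$ and Hessian $48u^2zz^\top-8u^3I$. So the drift of $f(Z_j)$ at $Z_j=z$ is at least
\[ R^{-2}(cu^2|z|^2-Cu^3)-CR^{-3}\geq-\lambda R^{-2}f(z)-CR^{-3} \]
for some constant $\lambda$; here the bracket is non-negative when $u$ is small. Hence
\[ \Pr_n[\tau=\infty]\geq\Exp_nf(Z_{T\wedge\tau})\geq(1-\lambda R^{-2})^T-CTR^{-3}\geq c.\qedhere \]
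\end{proof}

Let $h(r,R)$ equal $1$ if $d=1$, $1/\log R$ if $d=2$, and $(r/R)^{d-2}$ if $d\geq3$.

\begin{lm}\label{hit}
For each $K\geq1$ there are $c,r_1>0$ with the following properties. Suppose that $r_1\leq R\leq K\sqrt n$, that $|Y_n|,|y|\in[R/K,KR]$, and, if $d=1$, that $yY_n>0$.
\begin{itemize}
\item[(i)] With $\Pr_n$-probability at least $c$, $|X_m-G_n-y|\leq R/(8K)$ for some $m\in[n,2n]$.
\item[(ii)] Suppose that $y=-G_n$ and $r_1\leq r\leq R$. With $\Pr_n$-probability at least $c\,h(r,R)$, there is $m\in[n,2n]$ such that $|X_m|\leq r$ and $\min_{n\leq j\leq m}|Y_j|\geq R/(2K)$.
\end{itemize}
\end{lm}
\begin{proof}
Put $b:=R/(8K)$ and $T:=\lceil R^2/(32K^4)\rceil$, so that $2T\leq n$. Suppose that $m\leq n+2T$ and
\begin{equation}\label{ann}
R/K-2b\leq|X_j-G_n|\leq KR+2b\qquad(n\leq j\leq m).
\end{equation}
Then $|G_m-G_n|\leq4TKR/n\leq2b$, and so $|Y_m|\geq R/(2K)$.

Join $X_n$ to $G_n+y$ by a curve of length at most $5KR$ in $\{x:R/K\leq|x-G_n|\leq KR\}$, and traverse it at constant speed in $T$ steps. While the walk stays within distance $b$ of this path, \eqref{ann} holds. Lemma \ref{tube}, with a larger constant $K$, gives (i) with $m=m_0:=n+T$.

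For (ii) we continue from time $m_0$, and may assume that $r<|X_{m_0}|\leq b$. Let $\varrho_m:=2b(1-(m-m_0)/T)$, and let $\tau$ be the first $m\geq m_0$ with $|X_m|\notin(r,\varrho_m)$. Then $\tau\leq m_0+T$. Moreover, \eqref{ann} holds before $\tau$, and also at $\tau$ if $|X_\tau|\leq r$. For a large constant $D$, define a decreasing function $v$ by
\[ v'(u)=-u^{1-d-1/\log R}\exp(D/u-Du/R). \]
At $|x|=u$, the Laplacian of $v(|x|)$ is
\[ |v'(u)|\Bigl(\frac1{u\log R}+\frac D{u^2}+\frac DR\Bigr). \]
Take $r_1\geq D^2$, and let $u=|X_m|$ with $m_0\leq m<\tau$. The drift of $v(|X_m|)$ differs from half of this Laplacian by at most
\[ |v'(u)|\left[\frac CR+o\Bigl(\frac1{\log R}\Bigr)\Bigl(\frac1u+\frac DR\Bigr)+C\Bigl(\frac1{u^2}+\frac{D^2}{R^2}\Bigr)\right], \]
where $C$ does not depend on $D$. The three terms come from $\Exp_m\Delta_m$, from the error in (A2), and from the Taylor remainder. Choosing $D$ and then $r_1$ large, we see that the drift is at least $D|v'(u)|/(4R)$.

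On the other hand, $\varrho_m-\varrho_{m+1}\leq C/R$, $u<\varrho_m$, and $|v'|$ is decreasing. So $v(\varrho_{m+1})-v(\varrho_m)\leq C|v'(u)|/R$. For $D$ large, $v(|X_m|)-v(\varrho_m)$ is therefore a submartingale up to time $\tau$. At time $\tau$ it is non-positive unless $|X_\tau|\leq r$. Hence
\[ \Pr_{m_0}[|X_\tau|\leq r]\geq\frac{v(b)-v(2b)}{v(r-B)-v(2b)}\geq c\,h(r,R), \]
because $|v'(u)|$ is comparable to $u^{1-d}$ on $[r/2,R]$.
\end{proof}

Next we bound from below the chance that a single excursion of $Y$ takes $X$ near the origin.

\begin{lm}\label{exc}
Let $\kappa>0$, $\eps>0$, $r_0>0$ and $K\geq1$. There are $c,r_1>0$ and $n_0\in\N$ with the following property. Suppose that $|Y_n|\leq r_0$, $r_1\leq r\leq R\leq K\sqrt n$ and $|G_n|\leq R$. Then, with $\Pr_n$-probability at least
\[ c\,R^{-\kappa}(\log R)^{-\eps}\,h(r,R), \]
there is $m\geq n$ such that $|X_m|\leq r$, and $|Y_j|>r_0$ whenever $n+n_0\leq j\leq m$.
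\end{lm}
\begin{proof}
Take $r_1\geq2r_0$. If $|G_n|\leq r/2$, then $m=n$ will do. Otherwise, since the bound decreases in $R$, we may replace $R$ by $\min\{R,2|G_n|\}$. So assume that $R/2\leq|G_n|\leq R$.

Let $M:=\eta R$, where $\eta\leq1/8$ is a small constant. Fix $q\in(\max\{2,\kappa\},\kappa+2)$, and put
\[ \alpha:=\frac{q-2}\kappa\in(0,1),\qquad f(w):=\frac{w^\kappa\log^\eps w}{M^\kappa\log^\eps M}+\Bigl(\frac wM\Bigr)^q . \]
Let $W_m$ be as in \eqref{W}, and let $w_0\geq2r_0+2B$ be a large constant. On $[w_0,M]$ we have $f(w)\leq2(w/M)^\kappa$. So by \eqref{taylor}, if $m\leq2n$ and $w_0\leq|W_m|\leq M$, the drift of $f(|W_m|)$ is at least
\[ c|W_m|^{q-2}M^{-q}\geq c_1M^{-2}f(|W_m|)^\alpha . \]
Define $u_0:=f(w_0)$ and $u_{j+1}:=u_j+c_1M^{-2}u_j^\alpha$. This sequence passes from a value $u$ to at least $2u$ within $1+M^2u^{1-\alpha}/c_1$ steps. So it exceeds $2$ within $CM^2$ steps, where $C$ does not depend on $\eta$.

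Let $n_0:=\lceil(2w_0+r_0)/\eps_0\rceil$ and $n':=n+n_0$. By ellipticity, $-\hat G_n\cdot W_{n'}\geq2w_0$ with probability at least $\eps_0^{n_0}$. On this event, let $\tau$ be the first $m\geq n'$ at which $|W_m|\geq M$ or $f(|W_m|)\leq u_{m-n'}$. For $\eta$ small and $r_1$ large, $n'<\tau\leq n'+CM^2\leq2n$. For $n'\leq m<\tau$ we have $|W_m|>w_0$, so $|Y_m|>r_0$. Up to time $\tau$, the process $f(|W_m|)-u_{m-n'}$ is a submartingale bounded above by a constant. Therefore
\[ \Pr_{n'}[|W_\tau|\geq M]\geq c\bigl(f(2w_0)-f(w_0)\bigr)\geq cR^{-\kappa}\log^{-\eps}R . \]
On $\{|W_\tau|\geq M\}$ we have $M/2\leq|Y_\tau|\leq2M$, and $|G_\tau-G_n|\leq2M\leq R/4$ by \eqref{id}. If $d=1$, then $W$ has not changed sign since time $n'$, so $Y_\tau G_\tau<0$. Now apply Lemma \ref{hit}(ii) at time $\tau$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Transience: Theorem \ref{main}(iii) and the lower bound in Theorem \ref{rates}(ii)}

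Let $d\geq3$ and $\kappa<\kappa_d$, so that $0<\chi\leq\theta\leq1/2$. Fix $\chi'\in(0,\chi)$. We show that a.s.\ $|X_n|\geq(n/4)^{\chi'}$ for all large $n$.

By \eqref{chi}, we can choose $a\in(0,d-2)$, an exponent $q$ allowed in Lemma \ref{size}(ii), and $\eps\in(0,\theta-\chi')$, such that
\begin{equation}\label{choice}
1+a\chi'-(a+q)(\theta-\eps)<0 .
\end{equation}
Indeed, as $a\to d-2$, $q\to1/\gamma$ and $\eps\to0$, the left-hand side tends to $(d-2)(\chi'-\chi)$. Let $N=2^k$, $r:=N^{\chi'}$, $R:=N^{\theta-\eps}$, and
\[ \tau:=\min\{n\geq N:|X_n|+|Y_n|<R\}. \]
By Proposition \ref{lower}, a.s.\ $\tau=\infty$ for all large $k$.

Let $\eta\leq1/6$ be a small constant. If $N\leq n<\tau$ and $|X_n|\leq3\eta R$, then $|Y_n|\geq R/2$. So $\Delta_n$ has mean $O(1/R)$ and second moment matrix $I+o(1)$, and $|X_n|^2$ has drift at least $1$. Let $\nu$ be the first $n\geq N$ with $|X_n|\geq2\eta R$. It follows that
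\[ \Pr[\nu\wedge\tau>2N]\leq R^2/N\leq N^{-2\eps}. \]

Let $g(x):=|x|^{-a}\vartheta(|x|/(\eta R))$, where $\vartheta\geq0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Let $N\leq n<\tau$. If $r<|X_n|\leq\eta R/2$, the drift of $g(X_n)$ is at most
\[ |X_n|^{-a-2}\bigl(-\tfrac12a(d-2-a)+C\eta+o(1)\bigr)\leq0 . \]
If $|X_n|>\eta R/2$, the drift is at most $CR^{-a-2}\1\{|Y_n|\geq R/2\}$. Since $g(X_\nu)=0$, optional stopping and Lemma \ref{size}(ii) give
\[ \Pr\Bigl[\tau=\infty,\ \nu\leq2N,\ \min_{2N\leq n\leq4N}|X_n|\leq r\Bigr]\leq Cr^aR^{-a-2}\sum_{n\leq4N}\Pr[|Y_n|\geq R/2]\leq CNr^aR^{-a-q}. \]
By \eqref{choice} this is summable in $k$, and the Borel--Cantelli lemma completes the proof.\qed

\subsection{Recurrence: Theorem \ref{main} and the upper bound in Theorem \ref{rates}(ii)}\label{sec:rec}

\paragraph{The case $d=2$, $\kappa<2$.}
Fix $K\geq1$, and let $N=8^k$ with $k$ large. Let $T_k$ be the event that $|Y_N|$ and $|G_N|$ are at most $K\sqrt N$. By Lemma \ref{size}(i), $\Pr[T_k]\geq1-C/K^2$. By Lemma \ref{size}(iii) there is $c_1\leq1/2$ such that, with $\Pr_N$-probability at least $1/2$, there is a first $n\in[N,2N]$ with $|Y_n|\geq c_1\sqrt N$. On $T_k$, by \eqref{id}, this time satisfies
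\begin{equation}\label{macro}
c_1\sqrt N\leq R:=|Y_n|\leq K\sqrt N,\qquad|G_n|\leq2K\sqrt N .
\end{equation}
If $|G_n|\geq R/10$, we apply Lemma \ref{hit}(ii) at time $n$.

Suppose instead that $|G_n|<R/10$. If the walk stays within distance $R/10$ of $X_n$ during $[n,m]$, where $m\leq2n$, then $G_m=G_n+(1-n/m)(Y_n+z)$ with $|z|\leq R/10$. So $|Y_m|\geq R/3$, and if $m=2n$ then $|Y_m|,|G_m|\in[R/3,R]$. By Lemma \ref{tube} the walk does stay there until time $2n$, with probability at least $c$. We then apply Lemma \ref{hit}(ii) at time $2n$.

In either case, there are $r_1$ and $c$, depending on $K$, such that
\[ \Pr_N\Bigl[\min_{N\leq m\leq8N}|X_m|\leq r_1\Bigr]\geq\frac ck\1_{T_k}. \]
By \eqref{div} and L\'evy's lemma, $\Pr[\liminf_n|X_n|<\infty]\geq1-C/K^2$. Let $K\to\infty$.

\paragraph{The remaining cases.}
In all other cases where recurrence is claimed, $\kappa>0$. We treat excursions as successive trials, a scheme used for another time-dependent Lamperti problem in \cite{nn}. Fix $\eps$ small and $L,K$ large. Take $r_0$ and $q$ from Lemma \ref{visits}, and $r_1$ and $n_0$ from Lemma \ref{exc}. To prove recurrence, set $r(n):=r_1$. We also consider $d\geq3$ and $2<\kappa<\kappa_d$. In that case $0<\chi<\theta$, and we set $r(n):=n^{\chi'}$ for some $\chi'\in(\chi,\theta)$.

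Let $t_1:=1$, and let $t_{i+1}$ be the first $n\geq t_i+n_0$ with $|Y_n|\leq r_0$. Let $E_i$ be the event that $|X_m|\leq r(t_i)$ for some $m\in[t_i,t_{i+1}]$.

Let $N=(4L)^k$. Take $R_N$ from Lemma \ref{Gup} if $\kappa\geq2$, and $R_N:=K\sqrt N$ if $\kappa<2$. Let $T_k$ be the intersection of the event in Lemma \ref{visits} with $\{\max_{n\leq2LN}|G_n|\leq R_N\}$. By Lemmas \ref{size}(i), \ref{Gup} and \ref{visits},
\begin{equation}\label{Tk}
\liminf_{k\to\infty}\Pr[T_k]\geq1-CL^{-q/2}-CL/K^2 .
\end{equation}
Every $n$ with $|Y_n|\leq r_0$ lies in some $[t_i,t_i+n_0)$. So on $T_k$, for $k$ large, Lemma \ref{exc} gives
\begin{equation}\label{block}
\sum_{i:\,N\leq t_i\leq2LN}\Pr[E_i\mid\F_{t_i}]\geq c\,Q_k\,k^{-(\kappa+3)\eps},\qquad Q_k:=(a_N/R_N)^\kappa h(r(N),R_N).
\end{equation}
For $\eps$ small we have the following bounds.
\begin{itemize}
\item If $d=1$ and $0<\kappa<2$, then $Q_k\geq c$.
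\item If $d\leq2$ and $\kappa=2$, then $a_N/R_N=\log^{1-\eps}N$, so $Q_k\geq ck^{1-2\eps}$.
\item If $d\leq2$ and $\kappa>2$, or if $d\geq3$ and $\kappa\geq3$, then $Q_k$ exceeds a positive power of $N$.
\item If $d\geq3$ and $2<\kappa<3$, then $Q_k\geq c(r(N)N^{-\chi})^{d-2}k^{-(\kappa+d-2)\eps}$, by \eqref{chi}. Here $r(N)N^{-\chi}\geq c$. This includes the critical case $\kappa=\kappa_d$, where $\chi=0$.
\end{itemize}
In every case the right-hand side of \eqref{block} is at least $c/k$, provided that $\eps$ is small in terms of $d$ and $\kappa$. By \eqref{div} and L\'evy's lemma, the probability that infinitely many $E_i$ occur is at least the right-hand side of \eqref{Tk}. Letting $K\to\infty$ and then $L\to\infty$ completes the proof of Theorem \ref{main}.

For $d\geq3$ and $2<\kappa<\kappa_d$, we have shown that $\liminf_n\log|X_n|/\log n\leq\chi'$ a.s., and we let $\chi'\downarrow\chi$. For $\kappa\leq2$ we have $\chi=\gamma$, and the upper bound follows from $|X_n|\leq n^{\gamma+o(1)}$. This proves Theorem \ref{rates}(ii).\qed

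\subsection{Growth and directions: Proof of Theorem \ref{rates}(i) and (iii)}\label{sec:dir}

By Lemma \ref{size}(iii) along $n=2^k$, a.s.\ $\max_{m\leq n}|Y_m|\geq n^{\gamma-o(1)}$. Since $\max_{m\leq n}|Y_m|\leq2\max_{m\leq n}|X_m|$, part (i) follows from the upper bound of \cite{cmvw}.

For (iii), call $n$ {\em $K$-good} if $|G_n|\leq K|Y_n|$ and $n^{\gamma/2}\leq|Y_n|\leq K\sqrt n$. We claim that a.s., for some $K$, there are infinitely many $K$-good times. For $\kappa<2$ this follows from L\'evy's lemma and the argument leading to \eqref{macro}, which did not use $d=2$. For $\kappa\geq2$, consider the first $n\in[N,2N]$ with $|Y_n|\geq a_N\log^{-\eps}N$, with $\eps$ small. By Lemmas \ref{size} and \ref{Gup}, it exists and is $K$-good with probability at least $1-C/K^2-o(1)$. The claim follows.

Fix a unit vector $u$ and $A\geq K$. At a large $K$-good time $n$, apply Lemma \ref{hit}(i) with constant $A$, $R=|Y_n|$ and $y=ARu$. With conditional probability at least $c$, there is $m\in[n,2n]$ with $|X_m-ARu|\leq(K+1)R$, and hence $|\hat X_m-u|\leq2(K+1)/A$. Use L\'evy's lemma along good times, each more than twice the previous one. Letting $A\to\infty$, and $u$ range over a countable dense set, gives (iii).\qed

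\subsection{Strong attraction: Proof of Theorem \ref{strong}}\label{sec:strong}

Now assume only (A1), with $0<\beta<1$ and $\rho<0$. The drift of $|Y_n|^3$ is at most $(3\rho+o(1))|Y_n|^{2-\beta}$ as $|Y_n|\to\infty$, and hence at most $C-|Y_n|$. So $\sum_{j\leq n}\Exp|Y_j|\leq Cn$, and $\Exp\max_{n\leq2N}|G_n|\leq C\log N$ by \eqref{id}. Fix $K\geq1$. With probability at least $1-C/K$, at least half of the times $n\in[N,2N]$ satisfy
\begin{equation}\label{good}
|Y_n|\leq K,\qquad|G_n|\leq K\log n .
\end{equation}
With probability at least $1-C/K$, this holds for infinitely many $N$.

We claim that there is $r_1$ such that, for large $n$, on the event \eqref{good},
\begin{equation}\label{cost}
\Pr_n\bigl[|X_m|\leq r_1\text{ for some }m\in[n,n+\log^2n]\bigr]\geq cn^{-1/2}.
\end{equation}
Given this, apply L\'evy's lemma to successive times $t_i$ satisfying \eqref{good} with $t_{i+1}\geq t_i+\log^2t_i$. Each block $[N,2N]$ as above contributes at least $cN^{1/2}/\log^2N$ to the sum of conditional probabilities. Letting $K\to\infty$ proves recurrence.

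To prove \eqref{cost}, let $\lambda:=1/(2K)$. Since $\beta>0$, $\Exp_m\Delta_m\to0$ as $|Y_m|\to\infty$. So by ellipticity, as $|X_m|$ and $|Y_m|$ tend to infinity,
\[ \Exp_me^{-\lambda(|X_{m+1}|-|X_m|)}=\Exp_me^{-\lambda\hat X_m\cdot\Delta_m}+o(1)\geq1+\eps_0(e^{\lambda\eps_0}-1-\lambda\eps_0)+o(1). \]
Choose $\delta>0$ and $r_1\geq B^2/\eps_0$ so that the left-hand side is at least $e^{\lambda\delta}$ when $|X_m|,|Y_m|\geq r_1$. Put $\varrho:=|G_n|-r_1-1$. During $[n,n+\log^2n]$ the centre of mass moves by less than $1$, so $|X_m|<\varrho$ implies $|Y_m|\geq r_1$.

If $|X_m|\geq r_1$, a step with $\hat X_m\cdot\Delta_m\leq-\eps_0$ reduces $|X_m|$ by at least $\eps_0/2$. Thus, with probability at least $c$, at some stopping time $m_0=n+O(1)$ either $|X_{m_0}|\leq r_1$ or $|X_{m_0}|\leq\varrho-1$. In the second case,
\[ e^{-\lambda|X_m|}-e^{-\lambda(\varrho-\delta(m-m_0))}\qquad(m\geq m_0) \]
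is a submartingale until it becomes non-positive or $|X_m|\leq r_1$. One of these happens within $O(\log n)$ steps. The process is at most $1$, and its initial value is at least $(e^\lambda-1)e^{-\lambda\varrho}\geq cn^{-1/2}$. Optional stopping gives \eqref{cost}.\qed

\subsection{Exceptional parameters: Proof of Theorem \ref{except}}

\paragraph{Part (i).}
A walk satisfying (A1) with parameters $\beta'\in(\beta,1)$ and $\rho'\neq0$, such as \cite[Example 1]{cmvw}, also satisfies (A1) with parameters $\beta$ and $0$. By Theorem \ref{strong}, both behaviours occur.

\paragraph{Part (ii).}
By scaling, take $\rho=-1$. Fix $v\in\R^d$ and $p\in(0,1/4]$, and put $L:=2|v|+5$. An {\em ordinary} step is $\Delta_n=-\hat Y_n+\xi_n$, where the $\xi_n$ are independent and uniform on the sphere of radius $2$. If $|Y_n|>L$, take an ordinary step. If $|Y_n|\leq L$, take an ordinary step with probability $p$, and otherwise take $\Delta_n=v-Y_n$. Then (A1) holds.

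When $|Y_n|>L$, the quantity $|Y_n+\Delta_n|-|Y_n|$ has mean at most $-1/2$ and modulus at most $3$. So $\sup_n\Exp e^{\lambda_0|Y_n|}<\infty$ for some $\lambda_0>0$ independent of $v$ and $p$. Hence a.s.\ $|Y_n|\leq(2/\lambda_0)\log n$ eventually.

Let $z:=|Y_n-v|$. Then $\Exp_n|Y_n+\Delta_n-v|^2-z^2$ is at most $-2|Y_n|+L\leq-z/2$ if $|Y_n|>L$, and at most $p(z+3)^2-z^2\leq18p-z^2/2$ otherwise. By \eqref{id} and convexity, $|Y_n-v|^2$ therefore has drift at most $19p-\sqrt p\,z+|v|^2/n$. The strong law for martingales, followed by \eqref{id} and summation by parts, gives
\[ \limsup_{n\to\infty}\frac1n\sum_{j\leq n}|Y_j-v|\leq19\sqrt p,\qquad\limsup_{n\to\infty}\Bigl|\frac{G_n}{\log n}-v\Bigr|\leq19\sqrt p,\quad\text{a.s.} \]
If $|v|>10+2/\lambda_0$, it follows that $X_n=G_n+Y_n$ is transient.

Now let $v=0$ and let $p$ be small. Then a.s., for all large $N$, at least half of the times $n\in[N,2N]$ satisfy $|Y_n|\leq5$ and $|G_n|\leq20\sqrt p\log n$. From such a time, require ordinary steps with $\hat X_m\cdot\Delta_m\leq-1/2$ until $|X_m|\leq18$. Each step reduces $|X_m|$ by at least $1/4$. It has probability at least $c_0=c_0(d)>0$ if $|Y_m|>5$, and at least $pc_0$ otherwise. The centre of mass moves by less than $1$, so $|Y_m|\leq5$ for only a bounded number of these steps. The total probability is thus at least $c\,c_0^{80\sqrt p\log n}$, which gives \eqref{cost} for small $p$. Recurrence follows as in Section \ref{sec:strong}.

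\paragraph{Part (iii).}
Take $\sigma^2=1$. If $|Y_n|\leq1$, let $\Delta_n=-Y_n\pm2$ with equal probabilities. If $Y_n=y$ with $|y|>1$, let $\Delta_n$ take the values $\pm V(y)^{1/2}$, with mean $1/(2y)$. Both choices of $V$ below satisfy (A1) and (A2). Since $Y_n$ is recurrent, ellipticity shows that it visits $[-1,1]$ infinitely often.

First let $V\equiv1$. Whenever $|Y_n|\leq1$, the conditional law of $(\Delta_m)_{m>n}$ is symmetric, so $\Pr_n[X_m\to+\infty]=\Pr_n[X_m\to-\infty]\leq1/2$. By L\'evy's zero--one law both events are null. As the jumps are bounded, $X_n$ is recurrent.

For transience we make the negative excursions slightly smaller than the positive ones. This is a borderline form of the separation of scales in \cite[Section 3.1]{hmw}. Let
\[ V(y):=1+\frac{3\cdot\1\{y\leq-100\}}{\log|y|\,\log\log|y|},\qquad g(r):=\log r\,(\log\log r)^2 , \]
where $V(y)=1$ for $y>-100$. By Taylor's formula, as $Y_n=-r\to-\infty$,
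\[ D_n^1g=(-1+o(1))\frac{\log\log r}{2r^2\log r}. \]
Fix $r_0$ large enough that this is negative for $r\geq r_0$. An excursion from $[-r_0,r_0]$ that starts at time $n$ then reaches $-n^{1/4}$ with conditional probability at most $C/g(n^{1/4})$.

To count excursions, let $f(y):=\log y+y^{-1/2}$ for large positive $y$. There $\Exp_nf(Y_n+\Delta_n)-f(Y_n)=(\frac18+o(1))Y_n^{-5/2}$. Extend $f$ to the left by a constant plus $ae^{\lambda y}$, as in Lemma \ref{test}. Then $|yf'(y)|$ is bounded, so by \eqref{id} the drift of $f(Y_n)$ is at least $c\1\{|Y_n|\leq r_0\}-C/n$. Hence $\sum_{n\leq N}\Pr[|Y_n|\leq r_0]\leq C\log N$. Grouping the terms with $2^j\leq\log n<2^{j+1}$, we see that the series with terms $\Pr[|Y_n|\leq r_0]/g(n^{1/4})$, $n$ large, is bounded by $C\sum_jj^{-2}$. Every excursion ends, so a.s.\ $Y_n\geq-n^{1/4}$ for all large $n$.

Let $N=2^k$. By Lemma \ref{size}(iii), a.s.\ for all large $k$ there is a first $n\in[N,2N]$ with $|Y_n|\geq N^{0.49}$, and then $Y_n>0$. While $W_m\geq N^{0.49}/2$, the process \eqref{W} has bounded jumps and positive drift. By the Azuma--Hoeffding inequality it stays above this level for $N^{0.9}$ steps, except with probability at most $C\exp(-cN^{0.08})$. So by \eqref{id}, a.s., $G_m\geq cm^{0.39}-Cm^{1/4}$ for all large $m$. Thus $X_m=G_m+Y_m\to+\infty$.\qed

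\end{document}
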